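\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rexp}{p_{\textnormal{res}}}
\newcommand{\dimH}{\dim_H}
\newcommand{\dimF}{\dim_F}
\newcommand{\dimS}{\dim_F^{\pm}}
\newcommand{\dimD}{\dim_F^{\mathcal D}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Fourier decay without Fourier restriction theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
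For every $\alpha\in(0,d)$ we construct a Helson set in $\R^d$ of Hausdorff dimension $\alpha$ that supports a nonzero distribution with Fourier transform $O(|\xi|^{-\alpha/2})$. This is the fastest power decay that the dimension allows.
We also show that the support of any compactly supported distribution with polynomial Fourier decay contains a set that retains the decay exponent but admits no nontrivial Fourier restriction theorem.
Finally, we prove that the Fourier dimension of a compact set can rise from $0$ to $d$ when signed measures are admitted in its definition.
\end{abstract}

\maketitle

\section{Introduction}

A set that supports a positive measure with polynomial Fourier decay admits a Fourier restriction theorem.
Our main result shows that this principle breaks down completely for distributions, even at the optimal rate of decay.

\begin{theorem}\label{t:helson}
For every $\alpha\in(0,d)$ there is an exceptional Helson set in $\R^d$ that has Hausdorff dimension $\alpha$ and supports a nonzero distribution $T$ with
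\[
|\hat T(\xi)|\le(1+|\xi|)^{-\alpha/2}\qquad\text{for all $\xi\in\R^d$.}
\]
\end{theorem}

A compact set $E$ is a \emph{Helson set} if every continuous function on $E$ is the restriction of the Fourier transform of an $L^1(\R^d)$ function.
By duality, this means that $\|\nu\|\le C\|\hat\nu\|_\infty$ for all complex measures $\nu$ on $E$, where $\|\nu\|$ is the total variation.
Such a set supports no nonzero measure whose Fourier transform tends to zero~\cite{Hel54}.
We call a compact set $E$ \emph{exceptional} if it has the following two properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{i:res} The restriction inequality
\begin{equation}\label{e:res}
\|\hat f\|_{L^q(\mu)}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d),
\end{equation}
fails for all $p\in(1,2]$, all $q\in[1,\infty]$ and all positive Borel measures $\mu$ with $\mu(E)>0$.
\item\label{i:leb} There is a function $f\in\bigcap_{p\in(1,\infty]}L^p(\R^d)$ such that no point of $E$ is a Lebesgue point of $\hat f$.
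\end{enumerate}

For a compactly supported distribution $T$ and $\beta\ge0$ we write
\[
[T]_\beta=\sup_{\xi\in\R^d}(1+|\xi|)^{\beta/2}|\hat T(\xi)|.
\]
A theorem that goes back to Beurling~\cite{Beu49} (see \cite{KS94} for the circle and \cite{AH96} for the potential theory in $\R^d$) states that
\begin{equation}\label{e:beurling}
T\ne0,\quad 0<\beta\le d,\quad [T]_\beta<\infty\quad\Longrightarrow\quad\dimH(\supp T)\ge\beta.
\end{equation}
Hence the exponent in Theorem~\ref{t:helson} is optimal.

Sets of this kind occur wherever there is Fourier decay.
Let us say that $T$ has \emph{decay exponent at least $\beta$} if $[T]_\gamma<\infty$ for all $\gamma\in(0,\beta)$.

\begin{theorem}\label{t:sub}
Let $\beta\in(0,d]$ and let $T_0$ be a nonzero compactly supported distribution with decay exponent at least $\beta$.
Then $\supp T_0$ contains
\begin{enumerate}[label=(\roman*)]
\item an exceptional set that supports a nonzero distribution with decay exponent at least $\beta$, and
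\item for every $\gamma\in(0,\beta)$, an exceptional Helson set that supports a nonzero distribution $T$ with $[T]_\gamma<\infty$.
\end{enumerate}
\end{theorem}

Our third theorem concerns finite measures.
The \emph{Fourier dimension} $\dimF(E)$ of a nonempty compact set is the supremum of the $\beta\in[0,d]$ such that $[\mu]_\beta<\infty$ for some probability measure $\mu$ on $E$.
It turns out that positivity is an essential part of this definition.

\begin{theorem}\label{t:signed}
Let $\beta\in(0,d]$ and let $\mu$ be a compactly supported probability measure with decay exponent at least $\beta$.
Then $\supp\mu$ contains a compact set of Fourier dimension zero that supports a nonzero finite real measure with decay exponent at least $\beta$.
\end{theorem}

\subsection{Restriction theorems and Fourier decay}

By the work of Mockenhaupt~\cite{Moc00}, Mitsis~\cite{Mit02} and Bak and Seeger~\cite{BS11}, a finite positive measure $\mu$ with $[\mu]_\beta<\infty$, where $0<\beta<d$, satisfies \eqref{e:res} for $q=2$ and $p\le4d/(4d-\beta)$.
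For the sharpness of their theorem see \cite{HL13,FHR25}.
Polynomial decay is not necessary: Polasek and Rela~\cite{PR26} found sets of Fourier dimension zero with nontrivial restriction estimates.
See also Li~\cite{Li26} on restriction exponents that are not determined by dimensions.

M\"uller, Ricci and Wright~\cite{MRW19} and Kova\v c~\cite{Kov19} showed that restriction estimates force Fourier transforms to have Lebesgue points.
Bilz~\cite{Bil20} then constructed an exceptional set of Hausdorff dimension $d$ and raised the question of how restriction exponents are related to Fourier decay.
This was the starting point of the present paper.
By \eqref{e:beurling}, his existence theorem follows from the case $\beta=d$ of Theorem~\ref{t:sub}(i).

Let $\rexp(E)$ be the supremum of the $p\in[1,2]$ for which \eqref{e:res} holds with some $q$ and some $\mu$ such that $\mu(E)>0$.
Using a theorem of {\L}aba and Wang~\cite{LW18}, Bilz proved that $\rexp(E)$ takes every value in its a priori range $[1,2d/(2d-\alpha)]$ on compact sets of Hausdorff dimension $\alpha$.
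Optimal decay of a distribution excludes none of these values.

\begin{corollary}\label{c:res}
Let $\alpha\in(0,d]$ and $p\in[1,2d/(2d-\alpha)]$.
There is a compact set $E$ with $\dimH(E)=\alpha$ and $\rexp(E)=p$ that supports a nonzero distribution with decay exponent at least $\alpha$.
\end{corollary}

\subsection{Distributions, measures and dimension}

Piatetski-Shapiro~\cite{PS54} discovered a compact set that supports a nonzero distribution with $\hat T\to0$ but no such measure.
K\"orner~\cite{Kor73} constructed a Helson set with this property, and Kaufman~\cite{Kau73} found one inside the support of any such distribution.
The work closest to ours is that of Lev and Olevskii~\cite{LO05,LO11}.
For every $q>2$ they obtained a Helson set in the circle that supports a nonzero distribution with $\hat T\in\ell^q$, and they used it to solve Wiener's problem on the closure of translates.
Membership in $\ell^q$ implies no pointwise rate of decay, and to our knowledge no polynomial rate was known on a Helson set.
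Theorem~\ref{t:helson} gives the best such rate and, in particular, $\hat T\in L^q(\R^d)$ for all $q>2d/\alpha$.

Define $\dimS(E)$ and $\dimD(E)$ in the same way as $\dimF(E)$, but with nonzero complex measures and nonzero distributions, respectively.
Then \eqref{e:beurling} gives
\[
\dimF(E)\le\dimS(E)\le\dimD(E)\le\dimH(E).
\]
The first and the last quantity satisfy no further relation, see K\"orner~\cite{Kor11}.
The same is true of all four.

\begin{corollary}\label{c:dim}
Let $0\le\beta_1\le\beta_2\le\beta_3\le\beta_4\le d$.
There is a compact set $E\subseteq\R^d$ with
\[
\dimF(E)=\beta_1,\quad\dimS(E)=\beta_2,\quad\dimD(E)=\beta_3,\quad\dimH(E)=\beta_4.
\]
\end{corollary}

\subsection{Guide to the paper}

We obtain our distributions by multiplying $T_0$ successively by smooth functions of the form
\[
F(x)=G(n_1\cdot x+\phi_1,\dots,n_N\cdot x+\phi_N),\qquad G\in C^\infty(\T^N).
\]
Such products are standard in this subject.
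To preserve a power decay, however, one cannot simply send the frequencies $n_j$ to infinity for a fixed $G$.
Their size has to be matched with the Fourier coefficients of $G$.

In Section~\ref{s:torus} we construct $G$. It depends on a small number $\eta$ and a large integer $K$. For Theorems~\ref{t:helson} and~\ref{t:sub} its essential properties are the following.
\begin{itemize}
\item \emph{On the support of $G$, an atypical proportion of the coordinates lies in a fixed arc of length about $\eta$.}
This bias is what rules out measures with Fourier decay.
\item \emph{The nonconstant Fourier coefficients of $G$ involve more than $K$ coordinates.}
This makes them as small as $(C\eta)^K$.
\item \emph{The $L^2$ norm of $G$ is at most $C^K$, with $C$ independent of $\eta$.}
If the frequencies have size $M=\eta^{-cK}$, this loss is an arbitrarily small power of $M$.
\end{itemize}
In Section~\ref{s:random} we show that for random frequencies of this size, multiplication by $F$ almost preserves pointwise Fourier decay.
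This estimate is the main new ingredient.
The theorems are proved in Section~\ref{s:proof} and the corollaries in Section~\ref{s:cor}.

Several ideas come from earlier work.
The use of biased sets is due to Piatetski-Shapiro.
Signed superpositions of product densities with vanishing moments appear in \cite{LO05,LO11}, where they rest on a lemma of Kahane.
Our discrete version is akin to the dual polynomials of complexity theory, see e.g.~\cite{Spa08}.
The derivation of the Helson property from prescribed sign patterns follows \cite{Kau73,LO11}.

\subsection{Further remarks}

\subsubsection*{The sphere}
Let $d\ge2$ and let $T_0$ be the surface measure of the unit sphere.
The distributions in Theorem~\ref{t:sub} are limits of smooth multiples of $T_0$, so their Fourier transforms solve $\Delta u+4\pi^2u=0$.
Hence for every $\epsilon>0$ this equation has a nonzero solution $u=O(|\xi|^{-(d-1)/2+\epsilon})$ whose spectrum is a Helson set.

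\subsubsection*{What remains open}
We do not know whether a set that supports a nonzero complex \emph{measure} with polynomial Fourier decay can be exceptional. The bias in our proof of Theorem~\ref{t:signed} is too weak to decide this.
Also, the Helson constant in Theorem~\ref{t:helson} is not controlled as $\alpha\to d$, and we do not know whether the set in Theorem~\ref{t:sub}(i) can be a Helson set.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$, $\T=\R/\Z$, $\br\xi=1+|\xi|$ and $\hat T(\xi)=\langle T,e(-\xi\cdot x)\rangle$.
For $m\in\Z^N$, the number of nonzero entries of $m$ is $s(m)$.

\section{Almost uniform densities on biased sets}
\label{s:torus}

Fix a smooth function $\psi_0\colon\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$.
Then $1\le\hat\psi_0(0)\le2$.
For $0<\eta\le1/8$ we identify $\T$ with $[-\frac12,\frac12)$ and put
\[
\psi(\theta)=\psi_0(\theta/\eta),\qquad
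\Pi(\theta_1,\dots,\theta_N)=\frac1N\sum_{j=1}^N\bigl(\psi(\theta_j)-\hat\psi(0)\bigr).
\]
Since $\hat\psi(m)=\eta\hat\psi_0(\eta m)$, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{e:psi}
\eta\le\hat\psi(0)\le2\eta,\qquad\sum_{m\in\Z}|\hat\psi(m)|\le C_0,\qquad|\Pi|\le1.
\end{equation}
The function $\omega(t)=3|\hat\psi_0(t/2)|+8|\hat\psi_0(2t)|$ is even and rapidly decreasing.
We call a real function $G\in C^\infty(\T^N)$ \emph{$(\eta,K,B)$-admissible} if $\hat G(0)=1$, if $\hat G(m)=0$ whenever $1\le s(m)\le K$, and if
\[
|\hat G(m)|\le B\prod_{j:\,m_j\ne0}\eta\,\omega(\eta m_j)\qquad\text{for all $m\ne0$.}
\]

\begin{proposition}\label{p:torus}
Let $K$ be a positive integer.
\begin{enumerate}[label=(\roman*)]
\item Let $1/\eta\ge8$ be an integer and let $N=2K/\eta$.
There are $(\eta,K,33^K)$-admissible functions $G_+$ and $G_-$ on $\T^N$ such that $\pm\Pi\ge\eta/2$ on $\supp G_\pm$.
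\item Let $\epsilon>0$.
There is a number $B=B(K,\epsilon)$ such that for all sufficiently large $N$ and for $\eta=1/(4N)$, some $(\eta,K,B)$-admissible function $G$ on $\T^N$ satisfies $\|G\|_{L^1(\T^N)}\le1+\epsilon$ and $\Pi\ge2\eta$ on $\supp G$.
\end{enumerate}
\end{proposition}

We produce a positive bias by forcing some coordinates into the arc on which $\psi=1$.

\begin{lemma}\label{l:plant}
Let $1\le S_0<\dots<S_K\le N$ be integers and put
\[
\rho_i=\prod_{l\ne i}\frac{S_l}{S_l-S_i},\qquad\varrho=\sum_{i=0}^K|\rho_i|.
\]
There is a real function $G\in C^\infty(\T^N)$ with $\hat G(0)=1$ and $\|G\|_{L^1}\le\varrho$ such that $\sum_j\psi(\theta_j)\ge S_0$ on $\supp G$.
Moreover, $\hat G(m)=0$ if $1\le s(m)\le K$ or $s(m)>S_K$, and for all $m$ we have
\[
|\hat G(m)|\le\varrho\prod_{j:\,m_j\ne0}\frac{S_K}N\,|\hat\psi_0(\eta m_j/2)|.
\]
\end{lemma}

\begin{proof}
Let $b$ be the probability density on $\T$ that is proportional to $\psi_0(2\theta/\eta)$.
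Then $\psi=1$ on $\supp b$ and $|\hat b(m)|\le|\hat\psi_0(\eta m/2)|$.
For $1\le S\le N$ consider the probability density
\[
G_S(\theta)=\binom NS^{-1}\sum_{J\subseteq\{1,\dots,N\},\,|J|=S}\ \prod_{j\in J}b(\theta_j).
\]
On its support we have $\sum_j\psi(\theta_j)\ge S$.
Only those $J$ that contain all $j$ with $m_j\ne0$ contribute to $\hat G_S(m)$.
With $k=s(m)$, this gives
\[
\hat G_S(m)=\pi_k(S)\prod_{j:\,m_j\ne0}\hat b(m_j),\qquad
\pi_k(S)=\frac{S(S-1)\cdots(S-k+1)}{N(N-1)\cdots(N-k+1)}.
\]
We have $0\le\pi_k(S)\le(S/N)^k$, and $\pi_k(S)=0$ if $k>S$.
Put $G=\sum_i\rho_iG_{S_i}$.
By Lagrange interpolation, $\sum_i\rho_i\pi(S_i)=\pi(0)$ for every polynomial $\pi$ of degree at most $K$.
Since $\pi_0=1$, and since $\pi_k$ has degree $k$ and vanishes at $0$ for $k\ge1$, all claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:torus}]
To construct $G_+$ we apply Lemma~\ref{l:plant} with $S_i=5K+i$.
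Then $S_K/N=3\eta$ and
\[
\varrho\le\sum_{i=0}^K\frac{(6K)^K}{i!\,(K-i)!}=\frac{(12K)^K}{K!}\le33^K,
\]
so $G_+$ is admissible.
On its support, $\Pi\ge5K/N-2\eta=\eta/2$.

To construct $G_-$ we let $a$ be the probability density on $\T$ that is proportional to $1-\psi_0(\theta/(2\eta))$.
It vanishes on $\supp\psi$, and $|\hat a(m)|\le4\eta|\hat\psi_0(2\eta m)|$ for $m\ne0$.
Put
\[
G_-(\theta)=\sum_{|J|\le K}\ \prod_{j\in J}(1-a(\theta_j))\prod_{j\notin J}a(\theta_j).
\]
If $G_-(\theta)\ne0$, then $\psi(\theta_j)\ne0$ for at most $K$ indices.
Hence $\Pi\le K/N-\eta=-\eta/2$ on $\supp G_-$.
Since $1-a$ has mean zero, we have
\[
\hat G_-(m)=\sum_{i=0}^K(-1)^i\binom{s(m)}i\prod_{j:\,m_j\ne0}\hat a(m_j).
\]
The alternating sum equals $1$ if $s(m)=0$, it vanishes if $1\le s(m)\le K$, and its modulus is always at most $2^{s(m)}$.
Therefore $G_-$ is $(\eta,K,1)$-admissible.
This proves (i).

For (ii) we take $S_i=L^i$ with an integer $L\ge2$.
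As $L\to\infty$ we have $\rho_0\to1$.
For $i\ge1$ we have $\rho_i\to0$, because the factor with $l=0$ tends to zero and the others stay bounded.
Fix $L$ such that $\varrho\le1+\epsilon$, and let $N\ge L^K$.
Then $S_K/N=4L^K\eta$, and $\hat G(m)$ vanishes for $s(m)>L^K$.
Hence $G$ is admissible with $B=\varrho\,(4L^K)^{L^K}$.
On its support, $\Pi\ge1/N-2\eta=2\eta$.
\end{proof}

\section{Random frequencies and Fourier decay}
\label{s:random}

We begin with two standard observations.
Let $T$ be supported in a ball $Q$ and let $\kappa\in C_c^\infty(\R^d)$ equal $1$ near $Q$.
For $F\in C^\infty(\R^d)$ we have $\widehat{FT}=\widehat{\kappa F}*\hat T$.
Since $\br\xi\le\br{\xi-\zeta}\br\zeta$, it follows that
\begin{equation}\label{e:mult}
[T]_\beta<\infty\quad\Longrightarrow\quad[FT]_\beta<\infty.
\end{equation}
Taking $F=1$ and applying H\"older's inequality, we also get
\begin{equation}\label{e:sup}
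[T]_\gamma^{2r}\le C_{Q,\gamma,r}\int_{\R^d}\br\xi^{r\gamma}|\hat T(\xi)|^{2r}\,d\xi,\qquad r\ge1.
\end{equation}

Given $M\ge1$, let $n_1,\dots,n_N$ be uniformly distributed in $[M,2M]^d$ and let $\phi_1,\dots,\phi_N$ be uniformly distributed in $\T$, all independent.
Define the random map $\Theta\colon\R^d\to\T^N$ by
\[
\Theta(x)=(n_1\cdot x+\phi_1,\dots,n_N\cdot x+\phi_N).
\]
For each $x$, the point $\Theta(x)$ is uniformly distributed in $\T^N$.

\begin{proposition}\label{p:random}
Let $0<\gamma<\beta<d$ and let $r$ be an integer with $r(\beta-\gamma)\ge2d$.
Let $T$ be a compactly supported distribution with $[T]_\beta<\infty$.
Let $G$ be $(\eta,K,B)$-admissible on $\T^N$ with $K>2r$, and put
\begin{equation}\label{e:M}
M=\eta^{-(K-2r)/(dr)}.
\end{equation}
Then
\[
\E\,[(G\circ\Theta-1)T]_\gamma^{2r}\le C_T\,B^{2r}(N/\eta)^{dr}e^{C_*N\eta}\,\eta^{K/r-2}.
\]
Here $C_*$ depends only on $d$ and $r$, and $C_T$ depends only on $T$, $d$, $\beta$, $\gamma$ and $r$.
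\end{proposition}

Expanding the $2r$th moment leads to a sum over the set $\mathcal M$ of integer $2r\times N$ matrices $\bm=(m_{ij})$ in which every column has sum zero and every row has more than $K$ nonzero entries.
We weight them by
\[
W(\bm)=\prod_{i,j}w(m_{ij}),\qquad w(0)=1,\qquad w(t)=\eta\,\omega(\eta t)(1+\eta|t|)^{dr}\quad(t\ne0).
\]
We say that $\bm$ \emph{splits} if its rows can be divided into two linearly independent families.
The key point is that almost all of the weight lies on matrices that split.

\begin{lemma}\label{l:count}
There is a constant $C_*$, depending only on $d$ and $r$, such that
\[
\sum_{\bm\in\mathcal M}W(\bm)\le e^{C_*N\eta}
\qquad\text{and}\qquad
\sum_{\substack{\bm\in\mathcal M\\ \bm\textnormal{ does not split}}}W(\bm)\le2r\,\eta^{K-2r}e^{C_*N\eta}.
\]
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{p:random}]
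In this proof, $C$ depends only on $d$, $\beta$, $\gamma$ and $r$.
For $m\in\Z^N$ write $\zeta_m=\sum_jm_jn_j\in\R^d$.
The Fourier transform of $(G\circ\Theta-1)T$ is
\[
X(\xi)=\sum_{m\ne0}\hat G(m)\,e(m\cdot\phi)\,\hat T(\xi-\zeta_m),
\]
and the series converges absolutely.

Fix $\xi$.
We expand $X^r\overline X{}^r$ as a sum over $m^1,\dots,m^{2r}\in\Z^N$ and replace $m^i$ by $-m^i$ for $i>r$.
Averaging over $\phi$ leaves only the terms with $\sum_im^i=0$.
As $G$ is admissible, the matrix $\bm$ with rows $m^i$ then belongs to $\mathcal M$ or contributes nothing.
Therefore
\begin{equation}\label{e:expand}
(M+|\xi|)^{r\beta}\,\E|X(\xi)|^{2r}
\le B^{2r}[T]_\beta^{2r}\sum_{\bm\in\mathcal M}\Bigl(\prod_{m_{ij}\ne0}\eta\,\omega(\eta m_{ij})\Bigr)\,\E\prod_{i=1}^{2r}h_i,
\end{equation}
where
\[
h_i=\biggl(\frac{M+|\xi|}{\br{\xi_i-\zeta_{m^i}}}\biggr)^{\beta/2},\qquad
\xi_i=\begin{cases}\xi&\text{if $i\le r$,}\\-\xi&\text{if $i>r$.}\end{cases}
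\]

Fix $\bm\in\mathcal M$ and put $D=\max_i\sum_j|m_{ij}|\ge1$ and $Z=2\sqrt d\,MD$.
Then $|\zeta_{m^i}|\le Z$ and $M\le Z$.
Consequently $M+|\xi|\le\br{\xi_i-\zeta_{m^i}}+2Z$, and so
\begin{equation}\label{e:h}
h_i^2\le\bigl(1+2Z\br{\xi_i-\zeta_{m^i}}^{-1}\bigr)^{\beta}.
\end{equation}
In particular $h_i^2\le(3Z)^d$, which gives
\begin{equation}\label{e:trivial}
\E\prod_{i=1}^{2r}h_i\le CM^{dr}D^{dr}.
\end{equation}

Now suppose that the rows with indices in a set $A$ are linearly independent.
Choose $|A|$ columns on which they form an invertible matrix, and condition on the vectors $n_j$ that belong to the other columns.
Then $(\zeta_{m^i})_{i\in A}$ is an affine function of the remaining $n_j$, and its Jacobian is a nonzero integer.
Hence $(\zeta_{m^i})_{i\in A}$ has a density that is bounded by $M^{-d|A|}$.
Since $\beta<d$, we have
\[
\int_{|\zeta|\le Z}\bigl(1+2Z\br{y-\zeta}^{-1}\bigr)^\beta\,d\zeta\le CZ^d
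\]
uniformly in $y\in\R^d$.
By \eqref{e:h}, it follows that $\E\prod_{i\in A}h_i^2\le CD^{d|A|}$.
If $\bm$ splits, we apply this to both families of rows and use the Cauchy--Schwarz inequality to obtain
\begin{equation}\label{e:split}
\E\prod_{i=1}^{2r}h_i\le CD^{dr}.
\end{equation}

We insert \eqref{e:trivial} and \eqref{e:split} into \eqref{e:expand} and use
\[
D\le\frac N\eta\prod_{i,j}(1+\eta|m_{ij}|).
\]
Lemma~\ref{l:count} then yields
\[
(M+|\xi|)^{r\beta}\,\E|X(\xi)|^{2r}\le CB^{2r}[T]_\beta^{2r}(N/\eta)^{dr}e^{C_*N\eta}\bigl(1+M^{dr}\eta^{K-2r}\bigr).
\]
The last bracket equals $2$ by \eqref{e:M}.
Finally, the choice of $r$ gives
\[
\int_{\R^d}\br\xi^{r\gamma}(M+|\xi|)^{-r\beta}\,d\xi\le CM^{d-r(\beta-\gamma)}\le CM^{-d}=C\eta^{K/r-2}.
\]
Since $(G\circ\Theta-1)T$ is supported in $\supp T$, the proposition follows from \eqref{e:sup}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:count}]
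In this proof, $C$ depends only on $d$ and $r$.
The rapid decay of $\omega$ gives
\[
\sup_{t\ne0}w(t)\le C\eta\qquad\text{and}\qquad\sum_{t\in\Z\setminus\{0\}}w(t)\le C.
\]
For a column $c\in\Z^{2r}$ write $W(c)=\prod_iw(c_i)$.
Let $A\subseteq\{1,\dots,2r\}$ and let $U$ be a subspace of $\R^A\subseteq\R^{2r}$ whose codimension in $\R^A$ is at least $l$.
The vectors of $U$ are determined by a suitable set of $|A|-l$ coordinates.
Summing over these coordinates and bounding the other $l$ factors by their supremum, we get
\begin{equation}\label{e:codim}
\sum_{c\in U\cap\Z^{2r},\ \supp c=A}W(c)\le C\eta^l.
\end{equation}
With $l=1$, this shows that the nonzero columns with sum zero have total weight at most $C\eta$.
Hence $\sum_{\mathcal M}W(\bm)\le(1+C\eta)^N$, which is the first claim.

Let $V\subseteq\R^{2r}$ be the span of the columns of $\bm\in\mathcal M$, and let $e_1,\dots,e_{2r}$ be the standard basis.
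Join two distinct indices $i$ and $i'$ by an edge if $e_i-e_{i'}\in V$.
Suppose that this graph has no isolated vertex, and let $A$ be a maximal set of pairwise nonadjacent vertices.
Every vertex in $A$ has a neighbour in $A^c$, and every vertex in $A^c$ has a neighbour in $A$.
Therefore the coordinate projections map $V$ onto $\R^A$ and onto $\R^{A^c}$.
This means that $\bm$ splits.

Thus a matrix that does not split has an isolated vertex $i$.
It also has a set $J$ of at most $2r$ indices whose columns are nonzero and span $V$.
We fix $i$, $J$ and the columns with indices in $J$.
This determines $V$, and we sum over the other columns.

Let $c\in V$ have support $A\ni i$.
Since $c$ has sum zero, $A$ contains an index $i'\ne i$.
The space $V\cap\R^A$ lies in the hyperplane of vectors with sum zero, and it does not contain $e_i-e_{i'}$.
So its codimension in $\R^A$ is at least $2$, and \eqref{e:codim} gives
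\[
\sum_{c\in V\cap\Z^{2r},\ c_i\ne0}W(c)\le C\eta^2.
\]
At least $K-2r$ of the columns outside $J$ have $c_i\ne0$.
Hence the sum over these columns is at most
\[
\eta^{K-2r}\Bigl(\sum_{c\in V\cap\Z^{2r},\ c_i=0}W(c)+\eta^{-1}\sum_{c\in V\cap\Z^{2r},\ c_i\ne0}W(c)\Bigr)^{N-|J|}
\le\eta^{K-2r}(1+C\eta)^N.
\]
The sum over $J$ and over its columns contributes a factor of at most $\sum_J(C\eta)^{|J|}\le(1+C\eta)^N$, and there are $2r$ choices of $i$.
This proves the second claim.
\end{proof}

\section{Proofs of Theorems~\ref{t:helson}, \ref{t:sub} and~\ref{t:signed}}
\label{s:proof}

We describe three ways to shrink the support of a distribution and then iterate them.
Throughout, we write $P=\Pi\circ\Theta$.
By \eqref{e:psi}, the function $P$ is real, $|P|\le1$, and
\begin{equation}\label{e:P}
P(x)=\sum_\lambda c_\lambda e(\lambda\cdot x)\qquad\text{with}\quad\sum_\lambda|c_\lambda|\le C_0,\quad|\lambda|\ge M.
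\end{equation}

\subsection{Prescribing signs}

\begin{lemma}\label{l:signs}
Let $0<\gamma<\beta<d$.
There is a constant $c=c(d,\beta,\gamma)>0$ with the following property.
Let $T$ be compactly supported with $[T]_\beta<\infty$, let $A_+$ and $A_-$ be disjoint compact sets, and let $\epsilon\in(0,1)$.
Then there is a real function $F\in C^\infty(\R^d)$ with $[(F-1)T]_\gamma<\epsilon$ such that $E=\supp(FT)$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item There is $f\in\mathcal S(\R^d)$ with $|\hat f|\ge1$ on $E$ and $\|f\|_p<\epsilon$ for all $p\in[1+\epsilon,\infty]$.
\item If $\nu$ is a real measure on $E$ whose positive and negative parts satisfy $\nu_+(A_+^c)+\nu_-(A_-^c)\le c\|\nu\|$, then $\sup_{|\xi|\ge1/\epsilon}|\hat\nu(\xi)|\ge c\|\nu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\lceil2d/(\beta-\gamma)\rceil$.
Choose an integer $1/\eta\ge8$ so large that
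\[
33^{2r}e^{2C_*}\eta^{1/r}\le\tfrac12,
\]
and put $c=\eta/(8C_0)$.
These choices depend only on $d$, $\beta$ and $\gamma$.
Let $K$ be large, let $N=2K/\eta$, define $M$ by \eqref{e:M}, and take $G_\pm$ from Proposition~\ref{p:torus}(i).
Choose a smooth function $\chi$ that equals $1$ near $A_+$ and $0$ near $A_-$, and put
\[
F=\chi\cdot G_+\circ\Theta+(1-\chi)\cdot G_-\circ\Theta.
\]
Then $(F-1)T=(G_+\circ\Theta-1)\chi T+(G_-\circ\Theta-1)(1-\chi)T$.
By \eqref{e:mult}, Proposition~\ref{p:random} applies to both terms and gives
\[
\E\,[(F-1)T]_\gamma^{2r}\le CK^{dr}2^{-K}
\]
with $C$ independent of $K$.

Fix $\kappa\in C_c^\infty(\R^d)$ with $\kappa=1$ on $\supp T$, and define $f\in\mathcal S(\R^d)$ by $\hat f=2\eta^{-1}\kappa P$.
For each $x$, the number $P(x)$ is an average of $N$ independent random variables with mean zero and modulus at most $1$.
Hence $\E\|f\|_2^2\le C/N$.
By Markov's inequality we can therefore choose $\Theta$ for each $K$ in such a way that both $[(F-1)T]_\gamma$ and $\|f\|_2$ tend to zero as $K\to\infty$.
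Then also $\|f\|_\infty\le\|\hat f\|_1\le C\|f\|_2\to0$.
By \eqref{e:P}, the norm $\|f\|_1$ is bounded independently of $K$.
So $\|f\|_p\to0$ uniformly in $p\in[1+\epsilon,\infty]$.
We fix $K$ so large that all these quantities are less than $\epsilon$ and that $M\ge1/\epsilon$.

The support properties of $G_\pm$ give $|P|\ge\eta/2$ on $E$, and $\pm P\ge\eta/2$ on $E\cap A_\pm$.
The first inequality proves (a).
For $\nu$ as in (b), the second inequality and \eqref{e:P} imply
\[
C_0\sup_{|\xi|\ge M}|\hat\nu(\xi)|\ge\int P\,d\nu\ge\Bigl(\frac\eta2(1-c)-c\Bigr)\|\nu\|\ge\frac\eta4\|\nu\|.
\]
This proves (b).
\end{proof}

\subsection{Controlling the total variation}

\begin{lemma}\label{l:mass}
Let $0<\gamma<\beta<d$ and $\epsilon\in(0,1)$.
Let $T$ be a nonzero compactly supported real measure with $[T]_\beta<\infty$.
There are a real function $F\in C^\infty(\R^d)$ and a number $M\ge1/\epsilon$ such that
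\[
[(F-1)T]_\gamma<\epsilon,\qquad\|FT\|\le(1+2\epsilon)\|T\|,
\]
and such that $\sup_{|\xi|\ge M}|\hat\nu(\xi)|\ge M^{-\epsilon}$ for every probability measure $\nu$ on $\supp(FT)$.
\end{lemma}

\begin{proof}
Let $r=\lceil2d/(\beta-\gamma)\rceil$.
This time we fix $K$, so large that $K/r-2>2dr$ and $dr/(K-2r)<\epsilon$.
Let $N$ be large, let $\eta=1/(4N)$, define $M$ by \eqref{e:M}, and take $G$ from Proposition~\ref{p:torus}(ii).
Put $F=G\circ\Theta$.
Since $B$ and $N\eta$ do not depend on $N$, Proposition~\ref{p:random} gives
\[
\E\,[(F-1)T]_\gamma^{2r}\le C\eta^{K/r-2-2dr}\longrightarrow0\qquad\text{as $N\to\infty$.}
\]
Moreover, $\E\|FT\|=\|G\|_{L^1}\|T\|\le(1+\epsilon)\|T\|$.
Hence $\|FT\|\le(1+2\epsilon)\|T\|$ with probability at least $\epsilon/(1+2\epsilon)$, for every $N$.
For large $N$, some choice of $\Theta$ therefore satisfies the first two inequalities.

If $\nu$ is a probability measure on $\supp(FT)$, then \eqref{e:P} gives
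\[
C_0\sup_{|\xi|\ge M}|\hat\nu(\xi)|\ge\int P\,d\nu\ge2\eta=2M^{-dr/(K-2r)}.
\]
For large $N$ we have $M\ge1/\epsilon$, and the right-hand side exceeds $C_0M^{-\epsilon}$.
\end{proof}

\subsection{Reducing the dimension}

The next lemma is a standard step in random constructions of Salem sets, compare~\cite{Kor11}.

\begin{lemma}\label{l:sparse}
Let $\alpha\in(0,d)$, $\epsilon\in(0,1)$ and $T\in C_c^\infty(\R^d)$.
There are a number $M\ge1/\epsilon$ and a smooth function $F\ge0$ such that $[(F-1)T]_\alpha<\epsilon$ and $\supp F$ is covered by $\lceil M^{\alpha+\epsilon}\rceil$ balls of radius $1/M$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth probability density supported in the unit ball, and write $\varphi_M=M^d\varphi(M\,\cdot)$.
Let $Q$ be a cube that contains the $1$-neighbourhood of $\supp T$.
For $R=\lceil M^{\alpha+\epsilon}\rceil$, choose $y_1,\dots,y_R$ independently and uniformly in $Q$, and put
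\[
F(x)=\frac{|Q|}R\sum_{i=1}^R\varphi_M(x-y_i).
\]
Then $\E F=1$ on $\supp T$.
So the Fourier transform of $(F-1)T$ at $\xi$ is an average of $R$ independent random variables with mean zero.
By integration by parts, each of them is bounded by $C(1+|\xi|/M)^{-d}$.
The Marcinkiewicz--Zygmund inequality and \eqref{e:sup} give
\[
\E\,[(F-1)T]_\alpha^{2r}\le CR^{-r}\int_{\R^d}\br\xi^{r\alpha}(1+|\xi|/M)^{-2rd}\,d\xi\le CM^{d-r\epsilon}.
\]
It remains to fix $r>d/\epsilon$ and to take $M$ large.
\end{proof}

\subsection{A criterion for exceptional sets}

\begin{lemma}\label{l:exc}
Let $E$ be compact.
Suppose that for every $\epsilon\in(0,1)$ there is $f\in\mathcal S(\R^d)$ with $|\hat f|\ge1$ on $E$ and $\|f\|_p<\epsilon$ for all $p\in[1+\epsilon,\infty]$.
Then $E$ is exceptional.
\end{lemma}

\begin{proof}
If $\mu(E)>0$, then $\|\hat f\|_{L^q(\mu)}\ge\min(1,\mu(E))$ for each of these functions.
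This proves \ref{i:res}.

For \ref{i:leb} we inductively choose $f_k\in\mathcal S(\R^d)$ and radii $r_k$, starting with $r_0=1$.
Write $g_k=f_1+\dots+f_k$ and let $v_k$ be the volume of a ball of radius $r_k$.
By hypothesis we can choose $f_k$ such that $|\hat f_k|\ge k+2+\|\hat g_{k-1}\|_\infty$ on $E$ and
\[
\|f_k\|_p\le2^{-k}\min(1,v_{k-1}^{1/2})\qquad\text{for all $p\in[1+1/k,\infty]$.}
\]
By uniform continuity there is an $r_k\in(0,r_{k-1}/2)$ such that $|\hat g_k|\ge k+1$ on the $r_k$-neighbourhood of $E$.
The sum $f=\sum_kf_k$ lies in $L^p(\R^d)$ for all $p\in(1,\infty]$, and $\|f-g_k\|_2\le v_k^{1/2}$.
For $x\in E$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\frac1{v_k}\int_{|y-x|<r_k}|\hat f(y)|\,dy\ge k+1-v_k^{-1/2}\|f-g_k\|_2\ge k.
\]
These averages are unbounded, so $x$ is not a Lebesgue point of $\hat f$.
\end{proof}

\subsection{Conclusion}

All three proofs use the same limiting procedure.
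Given $T_0\ne0$, fix numbers $\epsilon_k\in(0,1)$ with $\sum_k\epsilon_k<\|\hat T_0\|_\infty$.
For a nondecreasing sequence of exponents $\gamma_k>0$ with $[T_0]_{\gamma_k}<\infty$, we will choose smooth functions $F_k$ such that
\[
T_k=F_kT_{k-1},\qquad[T_k-T_{k-1}]_{\gamma_k}<\epsilon_k.
\]
By \eqref{e:mult}, each $T_k$ satisfies every condition $[\,\cdot\,]_\gamma<\infty$ that $T_0$ satisfies.
The functions $\hat T_k$ are nonzero and converge uniformly to a nonzero limit.
Hence $T_k$ converges to a distribution $T\ne0$, and
\[
[T]_{\gamma_l}\le[T_l]_{\gamma_l}+\sum_{k>l}\epsilon_k<\infty\qquad\text{for every $l$.}
\]
The supports of the $T_k$ decrease, so $T$ is supported in the compact set $E=\bigcap_k\supp T_k$.

\begin{proof}[Proof of Theorem~\ref{t:sub}]
For (i), let $\gamma_k$ increase strictly to $\beta$.
At step $k$ we apply Lemma~\ref{l:signs} to $T_{k-1}$ with the exponents $\gamma_k<\gamma_{k+1}$, with $\epsilon=\epsilon_k$ and with arbitrary $A_\pm$.
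Then $T$ has decay exponent at least $\beta$.
By part (a) of that lemma and Lemma~\ref{l:exc}, the set $E$ is exceptional.

For (ii), put $\gamma_k=\gamma$ and use Lemma~\ref{l:signs} with the fixed exponents $\gamma<(\gamma+\beta)/2$, so that the constant $c$ is the same at every step.
We let $(A_+,A_-)$ run through all pairs of disjoint finite unions of closed cubes with rational vertices, with each pair occurring infinitely often.
As before, $E$ is exceptional.

Let $\nu$ be a real measure on $E$.
Its positive and negative parts are mutually singular and inner regular.
Hence one of our pairs satisfies $\nu_+(A_+^c)+\nu_-(A_-^c)\le c\|\nu\|$.
Part (b) of Lemma~\ref{l:signs} gives $\limsup_{|\xi|\to\infty}|\hat\nu(\xi)|\ge c\|\nu\|$.
Applying this to real and imaginary parts, we obtain
\begin{equation}\label{e:helson}
\|\nu\|\le\frac2c\limsup_{|\xi|\to\infty}|\hat\nu(\xi)|
\end{equation}
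for every complex measure $\nu$ on $E$.
In particular, $E$ is a Helson set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:helson}]
We start with a nonzero $T_0\in C_c^\infty(\R^d)$, so that every $T_k$ is smooth, and put $\gamma_k=\alpha$.
At the odd steps we apply Lemma~\ref{l:signs} with the exponents $\alpha<(\alpha+d)/2$, running through the pairs $(A_+,A_-)$ as above.
This makes $E$ an exceptional set that satisfies \eqref{e:helson}.
At the even steps we apply Lemma~\ref{l:sparse} with $\epsilon=\epsilon_k$.
The resulting coverings show that $\dimH(E)\le\alpha$.
Since $T\ne0$ and $[T]_\alpha<\infty$, the reverse inequality follows from \eqref{e:beurling}.
Finally, we divide $T$ by $[T]_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:signed}]
Let $T_0=\mu$ and let $\gamma_k$ increase strictly to $\beta$.
At step $k$ we apply Lemma~\ref{l:mass} with the exponents $\gamma_k<\gamma_{k+1}$ and with $\epsilon=\epsilon_k$.
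The real measures $T_k$ satisfy $\|T_k\|\le\prod_l(1+2\epsilon_l)<\infty$.
Hence $T$ is a nonzero finite real measure, and it has decay exponent at least $\beta$.
On the other hand, there are numbers $M_k\to\infty$ such that every probability measure $\nu$ on $E$ satisfies
\[
\sup_{|\xi|\ge M_k}|\hat\nu(\xi)|\ge M_k^{-\epsilon_k}\qquad\text{for all $k$.}
\]
Since $\epsilon_k\to0$, it follows that $\dimF(E)=0$.
\end{proof}

\section{Proofs of Corollaries~\ref{c:res} and~\ref{c:dim}}
\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:res}]
There is an exceptional set $E_1$ of Hausdorff dimension $\alpha$ that supports a nonzero distribution with decay exponent at least $\alpha$.
For $\alpha<d$ this is Theorem~\ref{t:helson}.
For $\alpha=d$ it follows from Theorem~\ref{t:sub}(i) with a smooth $T_0$ and from \eqref{e:beurling}.
By the result of Bilz~\cite{Bil20} quoted in the introduction, there is a compact set $E_2$ with $\dimH(E_2)=\alpha$ and $\rexp(E_2)=p$.
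A measure that charges $E_1\cup E_2$ charges one of the two sets, and $\rexp(E_1)=1$.
Hence $E=E_1\cup E_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
We call $(\dimF,\dimS,\dimD,\dimH)$ the \emph{type} of a compact set.
It is invariant under translations and dilations.
Smooth cutoffs and \eqref{e:mult} show that the type of a finite disjoint union is the coordinatewise maximum of the types of its parts.
A point has type $(0,0,0,0)$.
It therefore suffices to realize the following four types for every $\beta\in(0,d]$.

\emph{Type $(\beta,\beta,\beta,\beta)$.}
For $\beta=d$ we take a ball.
For $\beta<d$ we start with a smooth $T_0\ge0$ and use only Lemma~\ref{l:sparse} in the limiting procedure.
In both cases we get a compact set of Hausdorff dimension $\beta$ that supports a probability measure $\mu$ with $[\mu]_\beta<\infty$.

\emph{Type $(0,\beta,\beta,\beta)$.}
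We apply Theorem~\ref{t:signed} to this measure $\mu$.

\emph{Type $(0,0,\beta,\beta)$.}
For $\beta<d$, the set in Theorem~\ref{t:helson} has this type by \eqref{e:helson}.
For $\beta=d$, we place such sets with dimensions tending to $d$ in disjoint closed balls that converge to a point outside all of them, and we add that point.
By \eqref{e:mult} and \eqref{e:helson}, a complex measure with polynomial Fourier decay on the union vanishes in each of the balls.
It is therefore a multiple of a point mass, and hence zero.

\emph{Type $(0,0,0,\beta)$.}
Here we use a classical argument of Rajchman.
The compact set
\[
H=\{x\in[0,1]^d\mid\dist(2^{k^2}x_1,\Z)\ge\tfrac14\text{ for all $k\ge1$}\}
\]
contains all points of the cube for which the binary digits of $x_1$ in the positions $k^2+1$ and $k^2+2$ are $0$ and $1$ for every $k$.
These positions have density zero, so $\dimH(H)=d$.
Let $T$ be supported in $H$ with $\hat T\to0$ at infinity, and let $\psi$ be as in Section~\ref{s:torus} with $\eta=1/8$.
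Then $\psi(2^{k^2}x_1)T=0$, which means that
\[
\sum_{m\in\Z}\hat\psi(m)\,\hat T(\xi_1-m2^{k^2},\xi_2,\dots,\xi_d)=0\qquad\text{for all $\xi$.}
\]
Letting $k\to\infty$ gives $\hat T=0$.
Hence $\dimD(H)=0$.
By the theorem of Besicovitch and Davies~\cite{Dav52}, the set $H$ contains a compact subset of Hausdorff dimension $\beta$, and this subset has the required type.
\end{proof}

\end{document}
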